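\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\W}{\mathfrak{W}}
\newcommand{\img}{\operatorname{img}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\pr}{\operatorname{pr}}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large Point Equivalence of ODEs of Arbitrary Order:\\[3pt]
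The Sharp Invariant Classification Bound}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Mathematics subject classification}: 53A55, 34A26

\begin{abstract}
We prove that a regular scalar ordinary differential equation of order $n\ge3$ is determined, up to point transformations, by its differential invariants of order at most $n+6$, and that this bound is sharp for every $n$. For $n\ge4$ it is attained only by the forced Ermakov equations $u^{(n)}=\pm u^{-(n+1)/(n-1)}+g(x)$. For $n=2$, where Milson and Valiquette found the sharp bound 10, we show that the bound $n+6=8$ fails for exactly two families of equations and their Cartan duals. When both Tresse invariants are non-zero, 8 is the sharp bound.
\end{abstract}

\section{Introduction}

The subject of this paper is the local equivalence of scalar ordinary differential equations (ODEs) under changes of the independent and dependent variables. For second-order equations the problem goes back to Tresse, \cite{T}, and Cartan, \cite{C24}, and its branches are described in \cite{Ka,Kr,Mo,S}. Canonical coframes for equations of higher order were constructed in \cite{C41,DKM}. These constructions reduce the problem to a comparison of differential invariants, and one would like to know how many derivatives the comparison takes in the worst case.

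Milson and Valiquette, \cite{MV}, answered this question for second-order equations. They proved that jets of order 10 always suffice. They also proved that, up to point transformations and Cartan duality, order 10 is needed exactly for $u_{xx}=6u^2+g(x)$ with $(|g|^{-1/4})''\ne0$. For the remaining equations they obtained the bound 9, and they left open its sharpness in the generic branch. We know of no sharp bound for equations of higher order.

Here we answer the question for every order $n$. The sharp bound is $n+6$ when $n\ge3$, and we find all equations that attain it when $n\ge4$. For $n=2$ the bound $n+6$ still holds outside two explicit families and their duals. The equations of \cite{MV} are therefore a low-order exception to a uniform rule.

Our strategy is that of \cite{MV}: a universal reduction to a finite-dimensional bundle, followed by a study of the branches in which the rank of the invariants grows most slowly. We carry out the reduction by a formal normal form in the manner of Chern and Moser, \cite{CM}; see \cite{KZ} for second-order ODEs. The recurrence relations are those of the equivariant moving frame method, \cite{OP}. Since $n$ is arbitrary we cannot list them, and we use only their leading terms and their homogeneity. The two exceptional families correspond to the fourth and seventh cases of intermediate degeneration in Sharipov's classification, \cite{Ka,S}, which does not address the classification order. The projective invariance of the exponent $-(n+1)/(n-1)$ is also well known; see for instance \cite{SF}.

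\section{Formalization of the problem and results}

Write $u_i$ for the $i$th derivative of $u=u_0$. An ODE of order $n\ge2$ is an equation
\[ u_n=f(x,u_0,\dots,u_{n-1}), \]
where $f$ is smooth on a connected open subset of $N=\mathrm J^{n-1}(\R,\R)$. Point transformations act on the $k$-jets of such functions. The \emph{$k$th order signature} of the equation is the set of $k$-jets that are point equivalent to a $k$-jet of $f$.

In Section \ref{s:setting} we intersect this set with a cross-section, which loses no information, and parametrize the intersection by a map $\tau_k$ defined on a finite-dimensional manifold $\E_f$. Let $\varrho_k$ be the rank of $\tau_k$. Two signatures \emph{overlap} if the two maps $\tau_k$ have the same image on some pair of non-empty open sets.

\begin{definition}
An ODE is \emph{regular} if every $\varrho_k$ is constant. A regular ODE is \emph{classified by $k$-jets} if it is locally point equivalent to every regular ODE whose $k$th order signature overlaps its own. The least such $k$ is its \emph{invariant classification (IC) order}.
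\end{definition}

For $n=2$ these are the notions of \cite{MV}. Every ODE is regular near each point of an open dense set. Normal forms below are likewise asserted near each point of an open dense set.

Two families of equations appear in our results. The first consists of the forced Ermakov equations
\begin{equation}\label{e:erm}
u_n=\pm u^{-\frac{n+1}{n-1}}+g(x),\qquad u>0,\quad g\ne0,\quad \Big(|g|^{-\frac2{n+1}}\Big)'''\neq0,
\end{equation}
and the second is
\begin{equation}\label{e:pain}
u_2=6u^2+g(x),\qquad g\ne0 .
\end{equation}

\begin{theorem}\label{t:main}
Let $n\ge2$. A regular ODE of order $n$ is classified by its jets of order $n+6$, except when $n=2$ and the equation is equivalent, up to point transformations and Cartan duality, to \eqref{e:erm} or \eqref{e:pain}. None of these exceptional equations is classified by 8-jets. For every $n\ge2$ there are regular equations of IC order exactly $n+6$.
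\end{theorem}

\begin{theorem}\label{t:max}
A regular equation \eqref{e:erm} has IC order $n+6$ if $n\ge3$, and 9 if $n=2$. For $n\ge4$, every regular ODE of IC order $n+6$ is point equivalent to an equation \eqref{e:erm}.
\end{theorem}

\begin{theorem}\label{t:generic}
Among regular second-order ODEs whose two Tresse invariants are both non-zero, the maximal IC order is 8.
\end{theorem}

By \cite{MV}, equation \eqref{e:pain} has IC order 10 if $(|g|^{-1/4})''\ne0$ and 9 otherwise. Thus all second-order equations of IC order greater than 8 are now known. We do not list all equations of IC order exactly $n+6$ when $n=2$ or $3$.

\begin{remark}
In \cite{MV} the IC order is also characterized as the least $k\ge4$ with $\varrho_{k-1}=\varrho_k$. We prove upper bounds by showing that the ranks stabilize, and lower bounds by exhibiting inequivalent equations with overlapping signatures. The theorems therefore hold with either definition.
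\end{remark}

\section{The geometric setting}\label{s:setting}

\subsection{The universal reduction}

Let $o$ be the origin of $N$, let $\cO=\R[[x,u_0,\dots,u_{n-1}]]$, and let $\m$ be its maximal ideal. We say that the monomial $x^au_{i_1}\cdots u_{i_j}$ has
\[ \text{\emph{order} }a+j,\qquad \text{\emph{degree} }j-1,\qquad \text{\emph{weight} }a+n-i_1-\dots-i_j . \]
The part of order $k$ of $h\in\cO$ is denoted by $h_k$. Put $D=\partial_x+\sum_{i<n-1}u_{i+1}\partial_{u_i}$.

Let $\W$ be the space of formal vector fields $v=\xi(x,u)\partial_x+\eta(x,u)\partial_u$, and let $\pr v$ be the prolongation of $v$ to $N$. By the prolongation formula, $v$ changes the equation $u_n=h$ by $v\cdot h=\Lambda v+S_hv$, where
\begin{equation}\label{e:action}
\Lambda v=D^n(\eta-u_1\xi),\qquad
S_hv=\big(\eta_u-n\xi_x-(n+1)u_1\xi_u\big)h-\pr v(h).
\end{equation}
Give $x^{i+1}u^{j-1}\partial_x$ and $x^iu^j\partial_u$ degree $j-1$ and weight $i$. Then $\Lambda$ and $S$ respect both gradings. The word \emph{homogeneous} refers to these two gradings.

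The kernel $\g$ of $\Lambda$ is the point symmetry algebra of $u_n=0$. It is $\mathfrak{sl}_3$ for $n=2$. For $n\ge3$ it has dimension $n+4$ and basis
\[ \partial_x,\qquad x^i\partial_u\ \ (0\le i<n),\qquad x\partial_x,\qquad u\partial_u,\qquad Y=x^2\partial_x+(n-1)xu\,\partial_u . \]
Fix a homogeneous complement $\W'$ of $\g$. For $n\ge3$ we define it by the vanishing at the origin of $\xi,\xi_x,\eta_u,\eta_{xu}$ and $\partial_x^i\eta$, $i<n$. For $n=2$ we also require $\xi_u$ and $\eta_{uu}$ to vanish there.

Let $T_k$ be the space of order $k$ parts of the elements of $\img\Lambda\cap\m^k$. Put $Z_x=\partial_x$ and $Z_i=i!\,\partial_{u_i}$. Let $\I_k$ be the space of forms of order $k$ in $Z_x,Z_0,\dots,Z_{n-1}$ that annihilate $T_k$, and let $\I=\bigoplus\I_k$. The \emph{type} of $Z_x^aZ_{i_1}\cdots Z_{i_j}$ is $(a,j,m)$, where $m=i_1+\dots+i_j$. The next three statements are proved in Appendix \ref{s:app}.

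\begin{lemma}\label{l:ideal}
The space $\I$ is an ideal. It is spanned by the differences of monomials of equal type and by the monomials with $m\ge n+2$ or $a,m\ge2$. For $n=2$ it is generated by $Z_1^4$ and $Z_x^2Z_1^2$. For $n\ge3$ it is generated by
\[ \I_2,\qquad Z_x^2Z_a\ \ (2\le a<n),\qquad\text{and, if $n=3$,}\quad Z_1Z_2^2,\ \ Z_2^3 . \]
Monomials of equal type are congruent modulo the quadrics $Z_iZ_j-Z_kZ_l$, $i+j=k+l$.
\end{lemma}

Choose homogeneous complements $C_k$ of $T_k$, spanned by monomials if $n=2$. Our cross-section is $C=\prod C_k\subset\m^2$. Let $\E_f$ be the set of pairs $(z,\psi)$, where $z\in N$ and $\psi$ is a formal point transformation taking $z$ to $o$ and the equation to $u_n=h$ with $h\in C$. Set $\tau_k=(h_2,\dots,h_k)$.

\begin{proposition}\label{p:norm}
The set $\E_f$ is a smooth bundle over the domain of $f$, of total dimension $\dim\g$. The values of $\tau_k$ over $z$ are exactly the $k$-jets of elements of $C$ that are point equivalent to the $k$-jet of $f$ at $z$. The rank of $\tau_k$ depends only on $z$.
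\end{proposition}

The functions $Q_P=P(h_k)$, $P\in\I_k$, are the \emph{universal invariants} of order $k$. They are linear coordinates on $C_k$, and they inherit degree and weight from the monomials on which $P$ is non-zero. By Lemma \ref{l:ideal}, all degrees are non-negative, the invariants of order 2 have degree 1, and those of degree 0 have weight at least 3. We write $\A_k$ for the local smooth functions of $\tau_k$.

\subsection{The recurrence relations}

From now on, a \emph{polynomial} in the invariants is homogeneous, has no constant term, and has coefficients that do not depend on $f$.

\begin{proposition}\label{p:rec}
There is an invariant frame $\nabla_w$, $w\in\g$, on $\E_f$. Write $\nabla_x$ and $\nabla_i$ when $w=\partial_x$ and $w=x^i\partial_u$. The degree and weight of $\nabla_w$ are opposite to those of $w$. The fields $\nabla_{u\partial_u}$ and $\nabla_{x\partial_x}$ multiply an invariant by its degree and its weight. Moreover:
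\begin{itemize}
\item[(i)] For $P\in\I_k$, the function $\nabla_wQ_P$ is a polynomial in invariants of order $\le k+1$, and of order $\le k$ if $\pr w$ vanishes at $o$.
\item[(ii)] Let $P'=Z_{a_1}\cdots Z_{a_r}P$ have order $k$, where $P\in\I$ and $a_j\in\{x,0,\dots,n-1\}$. Then $\nabla_{a_1}\cdots\nabla_{a_r}Q_P-Q_{P'}$ is a polynomial in invariants of order $<k$, plus products of one invariant of order $k$ with one or more invariants of order 2.
\item[(iii)] For $n\ge3$, the coefficients of $[\nabla_w,\nabla_{\tilde w}]-\nabla_{[\tilde w,w]}$ in the frame are polynomials in invariants of order $\le4$.
\item[(iv)] For $n\ge3$, let $Y_0$ be the derivation $Z_x\mapsto0$, $Z_i\mapsto(n-1-i)Z_{i+1}$. Then $\nabla_YQ_P=Q_{Y_0P}$ for $P\in\I_2$. This also holds for $P\in\I_3$ if $Q_P$ has degree 0 or if $h_2\equiv0$.
\end{itemize}
In the dual coframe, the forms $\omega^x,\omega^0,\dots,\omega^{n-1}$ are the pull-backs by $\psi$ of $dx$ and $du_i/i!$ at $o$.
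\end{proposition}

Since invariants of order 2 have degree 1, the relations in (ii) are triangular with respect to order and then degree. Inverting them gives the following.

\begin{corollary}\label{c:gen}
Choose a basis of $\I$ consisting of products $Z_{a_1}\cdots Z_{a_r}P$ with $P\in\I$ homogeneous. The invariants of order $\le k$ are polynomials in the corresponding derivatives $\nabla_{a_1}\cdots\nabla_{a_r}Q_P$ of order $\le k$. If an ideal $\I'\subset\I$ is generated by elements $P$ with $Q_P\equiv0$, only a basis of $\I/\I'$ is needed.
\end{corollary}

In particular, $\A_{k+1}$ is generated by $\A_k$ and its first derivatives when $k\ge3$, or $k\ge4$ if $n=2$.

\begin{proposition}\label{p:stab}
Let $k\ge4$, with $k\ge5$ if $n=2$. If a regular ODE has $\varrho_{k-1}=\varrho_k$, then all later ranks equal $\varrho_k$ and the ODE is classified by $k$-jets.
\end{proposition}

\begin{proof}
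Locally $\A_{k-1}=\A_k$, so the frame preserves $\A_k$ and the ranks stabilize. The structure functions lie in $\A_k$; for $n=2$ see \eqref{e:cartan}. Choose independent generators of $\A_{k-1}$. The $k$th order signature expresses their first derivatives and the structure functions as functions of these generators. By Cartan's equivalence theorem, \cite[Chapters 8 and 14]{O}, two frames for which these expressions agree are locally equivalent.

The forms $\omega^x,\omega^0$ span the differentials of $x,u$, and $\omega^0,\dots,\omega^{n-1}$ span the Pfaffian system of the ODE. An equivalence of frames therefore descends to a map of the plane that takes solutions to solutions.
\end{proof}

Point symmetries act freely on $\E_f$ and preserve the invariants. An $s$-dimensional symmetry algebra therefore forces $\varrho_k\le\dim\g-s$ for all $k$.

\begin{lemma}\label{l:two}
Let $n\ge3$. If $\nabla_w$ preserves $\A_k$, $k\ge3$, then it preserves $\A_{k+1}$. If $\nabla_x$ and $\nabla_{n-1}$ both preserve $\A_k$, $k\ge4$, then $\varrho_{k+1}=\varrho_k$.
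\end{lemma}

\begin{proof}
The first claim follows by commuting derivatives and using Proposition \ref{p:rec}(iii). For the second, $\nabla_x$, $\nabla_{n-1}$ and the vertical fields preserve $\A_k$. They span the pull-back of the contact distribution of $N$, which is bracket generating. Their iterated brackets preserve $\A_k$ and have coefficients in $\A_k$. Every $\nabla_w$ is thus a combination, with coefficients in $\A_k$, of fields that preserve $\A_k$.
\end{proof}

\section{The equivalence problem for $n\ge3$}

\subsection{The fundamental branching}

Consider a regular ODE of order $n\ge3$ for which $\varrho_3<\dots<\varrho_{n+5}$. By Proposition \ref{p:stab}, every other regular ODE is classified by $(n+5)$-jets. We also have $\varrho_2<\varrho_3$, since $\A_2=\A_3$ would make the frame preserve $\A_3$. As $\varrho_{n+5}\le n+4$,
\begin{equation}\label{e:slow}
\varrho_2<\varrho_3<\dots<\varrho_{n+5},\qquad \varrho_k\le k-1\quad(2\le k\le n+5).
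\end{equation}

\begin{proposition}\label{p:high}
If \eqref{e:slow} holds, then $\varrho_4=3$. If also $n\ge4$, the ODE is point equivalent to \eqref{e:erm}.
\end{proposition}

The equality $\varrho_4=3$ forces $\varrho_{n+5}=n+4=\varrho_{n+6}$. Proposition \ref{p:high} therefore gives the upper bound in Theorem \ref{t:main} for $n\ge3$, and the last claim of Theorem \ref{t:max}. Its proof occupies this section. We pass to open subsets without comment, so that each invariant considered vanishes either identically or nowhere.

Put $c_a=Q_{Z_x^2Z_a}$, which has degree 0 and weight $n+2-a$. For $n=3$ put $b_1=Q_{Z_1Z_2^2}$ and $b_2=Q_{Z_2^3}$, which have degree 2 and weights $-2$ and $-3$. Then
\[ \nabla_Yc_a=(n-1-a)c_{a+1},\qquad \nabla_Yb_1=b_2 . \]
A correction term in $[\nabla_Y,\nabla_x]$ would have negative degree, or degree 0 and weight at most 1. There are no such polynomials. Hence, for homogeneous $\phi$,
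\begin{equation}\label{e:sl2}
[\nabla_Y,\nabla_x]\phi=\lambda(\phi)\,\phi,\qquad \lambda=2\wt+(n-1)\deg .
\end{equation}
Claims of functional independence below are checked by differentiating along $\nabla_Y$ and the two scalings. There are three branches:
\begin{center}
{\bf I)} $h_2\equiv0$, and $b_1\equiv b_2\equiv0$ if $n=3$;\qquad
{\bf II)} $h_2\ne0$;\\[3pt]
{\bf III)} $n=3$, $h_2\equiv0$ and $(b_1,b_2)\ne0$.
\end{center}

\subsection{Case I}

Since $\varrho_3>0$, some $c_a$ is non-zero. Let $c$ be the one with largest index, and put $e=\nabla_xc$. Then $\nabla_Yc=0$ and $\nabla_Ye=\lambda(c)c\ne0$.

Some invariant of order 4 and positive degree is non-zero. Otherwise, by Corollary \ref{c:gen}, all invariants of positive degree would vanish. Then $\nabla_0,\dots,\nabla_{n-1}$ and $\nabla_{u\partial_u}$ would annihilate every invariant, and all ranks would be at most 3. This invariant is independent of $c$ and $e$, so $\varrho_4=3$ and $\varrho_5=4$. This completes Case I for $n=3$. Let now $n\ge4$.

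\emph{Step 1: $c=c_2$.} Suppose $c=c_a$ with $a\ge3$. Then $c_a$ and $c_{a-1}$ are independent and generate $\A_3$. Together with the invariant of positive degree they generate $\A_4$, so the elements of degree 0 in $\A_4$ lie in $\A_3$. Thus $\nabla_x$ preserves $\A_3$, and hence $\A_5$.

Next, $Z_{n-1}^2\in\I_2$ because $n\ge4$. Applying Proposition \ref{p:rec}(ii) in two ways to $Z_{n-1}^2P$ gives $\nabla_{n-1}^2Q_P\in\A_5$ for all $P\in\I_4$. Either $\nabla_{n-1}$ preserves $\A_4$, or $\A_5$ is generated by $\A_4$ and one function $\nabla_{n-1}Q_P$. In both cases $\nabla_{n-1}$ preserves $\A_5$. Lemma \ref{l:two} gives $\varrho_6=\varrho_5$, contrary to \eqref{e:slow}.

\emph{Step 2: integration.} By Corollary \ref{c:gen}, every invariant is now a polynomial in the $\nabla_x^a\nabla_0^jc$, which have weight $n+a$. Structure functions have weight at most $n$, and brackets with the scalings have no correction terms. The only possible correction is therefore
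\[ [\nabla_0,\nabla_x]=\alpha c\,\nabla_{n-1},\qquad\alpha\in\R . \]
So $\nabla_x,\nabla_0,\dots,\nabla_{n-1}$ span an integrable distribution. On a leaf,
\[ d\omega^x=0,\qquad d\omega^{i-1}=i\,\omega^x\wedge\omega^i\ \ (1\le i<n),\qquad d\omega^{n-1}=\alpha c\,\omega^x\wedge\omega^0 . \]
Solving these equations in turn gives coordinates with $\omega^x=dx$ and $i!\,\omega^i=du_i-u_{i+1}dx$, where $u_n$ stands for a function $F(x,u)$ with $F_u=(n-1)!\,\alpha c$. The ODE is $u_n=F(x,u)$, and $\alpha\ne0$ because the ODE is not trivial. On the leaf, $\nabla_x$ is the total derivative and $\nabla_0=\partial_u$.

\emph{Step 3: the exponent.} The invariant of order 4 and positive degree must be $b=\nabla_0c$. It satisfies $\nabla_Yb=0$ by weight. We have $\lambda(c)=2n$ and $\lambda(b)=3n-1$. Put $\ell=e/c$ and $\Gamma=\log(|b|^{2n}/|c|^{3n-1})$. By \eqref{e:sl2}, the functions
\[ I=|c|^{-1/n}\,\nabla_x\Gamma,\qquad J=|c|^{-2/n}\Big(\nabla_x\ell-\frac{\ell^2}{2n}\Big) \]
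in $\A_5$ are constant along the fibres, whereas $c,e,b$ are independent along the fibres. Since $\varrho_5=4$, we get $dI\wedge dJ=0$.

On the leaf, $\partial J/\partial u_2\ne0$, while $I=|c|^{-1/n}(\Gamma_x+u_1\Gamma_u)$ does not depend on $u_2$. So $I$ is constant. This gives $\Gamma_u=0$, and then $\Gamma_x=0$ because $c$ depends on $u$. Thus $F_{uu}$ is a non-zero constant multiple of $|F_u|^{(3n-1)/2n}$, and
\[ F=\text{const}\cdot|u+g_1(x)|^{-\frac{n+1}{n-1}}+g_2(x). \]
A shift and a scaling of $u$ give $u_n=\pm u^{-(n+1)/(n-1)}+g(x)$.

For a polynomial $\chi(x)$ of degree at most 2, the field
\begin{equation}\label{e:sym}
\chi\,\partial_x+\tfrac{n-1}2\chi' u\,\partial_u
\end{equation}
is a symmetry of this equation if $g=0$ or if $\chi=|g|^{-2/(n+1)}$. Since $\varrho_{n+5}=n+4$, there are no symmetries, and the inequalities in \eqref{e:erm} follow.

\subsection{Case II}

Here $(\varrho_2,\varrho_3,\varrho_4)=(1,2,3)$, which is all we need when $n=3$. We show that this case does not occur for $n\ge4$.

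Since $\varrho_2=1$, the form $h_2$ has a single weight. By Proposition \ref{p:rec}(iv), it is then annihilated modulo $T_2$ by the derivation $u_i\mapsto i(n-i)u_{i-1}$, the transpose of $Y_0$. This derivation and $D$ make the span of $u_0,\dots,u_{n-1}$ an irreducible $\mathfrak{sl}_2$-module. Call $i+j$ the index sum of $u_iu_j$. By the Clebsch--Gordan formula, the quadratic forms split into irreducible modules whose lowest vectors have index sums $0,2,4,\ldots\le n-1$. The first module is spanned by the $D^m(u^2)$, and those with $m\le n+1$ span the part of $T_2$ of degree 1.

It follows that $h_2\equiv c\,q$ modulo $T_2$, where $q$ is either a lowest vector of index sum $s\ge2$, or $q=D^{n+2}(u^2)$ and $s=n+2$. The invariant $c$ satisfies
\[ \nabla_Yc=0,\qquad \lambda(c)=3n-1-2s . \]
Put $e=\nabla_xc$. We have $c_a\equiv0$ for $a\ge3$, since otherwise $c,c_a,c_{a-1}$ would be independent for the largest such $a$.

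If $\lambda(c)\ne0$, then $c$ and $e$ generate $\A_3$, and $c_2\equiv0$ because otherwise $c,c_2,e$ would be independent. All invariants of degree 0 then vanish, and those of degree 1 are linear in the $\nabla_x^rc$. The equality $\lambda(c)=0$ holds only for $n=5$, $s=7$.

\subsubsection{Sub-case II.1: $\lambda(c)\ne0$ and $s\ge4$}

Write $c=Q_P$. Each monomial of $Z_x^2P$ is divisible by some $Z_x^2Z_a$ with $a\ge2$. By Proposition \ref{p:rec}(ii), $\nabla_xe\in\A_3$. So $\nabla_x$ preserves $\A_3$, and $\A_3$ contains all invariants of degree at most 1. In particular it contains the coefficients of $[\nabla_i,\nabla_x]$. Hence
\[ \nabla_ie=\nabla_x\nabla_ic+[\nabla_i,\nabla_x]c\in\A_3 . \]
This gives $\varrho_4=\varrho_3$, a contradiction.

\subsubsection{Sub-case II.2: $s=2$}

Let $\hat h$ be the part of $h$ of degree 1. As $h$ has no terms of lower degree, the recurrence formula \eqref{e:rec} gives
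\begin{equation}\label{e:lin}
\nabla_x\hat h\equiv\partial_x\hat h,\qquad \pr(\chi\partial_u)\hat h\equiv0\pmod{\img\Lambda}
\end{equation}
for every polynomial $\chi(x)$ of degree less than $n$. The second relation is the derivative of the vanishing part of degree 0.

By Appendix \ref{s:app}, the elements of degree $j-1$ in $\img\Lambda$ are the series
\[ D^n(\phi u^j)+D^{n+1}(\zeta u^j),\qquad\phi,\zeta\in\R[[x]]. \]
The first relation in \eqref{e:lin} thus shows that $\partial_x^r\hat h|_{x=0}\equiv(\nabla_x^rc)\,q$ modulo $T_2$. Also $q$ is a non-zero multiple of $u_1^2$ modulo $T_2$. Therefore
\[ \hat h\equiv\gamma(x)u_1^2+\sum_{m<n}\alpha_m(x)D^m(u^2)\pmod{\img\Lambda},\qquad\gamma(0)\ne0 . \]
Since $\img\Lambda$ is stable under $\g$, the second relation says that
\[ \sum_{m<n}a_mu_m:=\gamma\chi'u_1+\sum_{m<n}\alpha_mD^m(\chi u)\in\img\Lambda . \]
So $a_m=\binom nm\phi^{(n-m)}+\binom{n+1}m\zeta^{(n+1-m)}$ for some $\phi,\zeta$. Eliminating $\phi$ and $\zeta$ gives linearized Wilczynski relations, the first of which is
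\[ 12a_{n-3}-6(n-2)a_{n-2}'+(n-1)(n-2)a_{n-1}''=0 . \]
The left side is a second-order operator in $\chi$ that annihilates all cubics, so it is zero. Its leading coefficient is $(n-1)(n-2)\alpha_{n-1}$. Hence $\alpha_{n-1}=0$ and $a_{n-1}=0$.

Now $\phi'=-\frac{n+1}2\zeta''$, so each $a_m$ is a constant multiple of a derivative of $a_{n-2}$. In particular
\[ a_0=\frac6{n(n+1)}\,a_{n-2}^{(n-2)} . \]
The coefficient of $\chi^{(n-2)}$ in this identity gives $\alpha_{n-2}=0$. Then $a_{n-2}=0$, and so all $a_m$ vanish. Taking $\chi=1$ shows that all $\alpha_m$ vanish. Taking $\chi=x$ then gives $\gamma=0$, a contradiction.

\subsubsection{Sub-case II.3: $n=5$ and $s=7$}

The invariants attached to $Z_4^2$, $Z_x^2Z_3$, $Z_x^2Z_4$ and the quadrics $Z_iZ_j-Z_kZ_l$ vanish. By Corollary \ref{c:gen}, every invariant is a polynomial in
\[ \nabla_0^jc\ \ (\lambda=4j),\qquad \nabla_0^je\ \ (\lambda=4j+2),\qquad \nabla_x^a\nabla_0^jc_2\ \ (\lambda\ge10), \]
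where the first two have degree $j+1$. No such polynomial has degree 1 and $\lambda=4$, so $\nabla_xe=0$. Since $\nabla_Ye=0$, formula \eqref{e:sl2} gives $e=0$. Then $\nabla_1c$, which is a multiple of $ce$, vanishes too. In the identity $0=[\nabla_1,\nabla_x]c=\nabla_0c+\cdots$, the omitted terms are products of two polynomials, of total degree 2 and $\lambda=4$. They are multiples of $e^2$, so $\nabla_0c=0$.

Scale $u$ so that $c=1$. This leaves an invariant frame on an 8-manifold, graded by $\lambda$ as follows:
\[
\begin{array}{c|ccccc}
\lambda&4&2&0&-2&-4\\ \hline
&\nabla_0&\nabla_x,\ \nabla_1&\nabla_{x\partial_x+2u\partial_u},\ \nabla_2&\nabla_Y,\ \nabla_3&\nabla_4
\end{array}
\]
Here each field is corrected by a multiple of $\nabla_{u\partial_u}$ to make it tangent. The structure functions have $\lambda\le10$. They are therefore constants independent of $f$, apart from a term
\[ \kappa=c_2\,\omega^0\wedge(\alpha\,\omega^x+\alpha'\omega^1),\qquad\alpha,\alpha'\in\R, \]
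in $d\omega^4$.

To identify the constants, consider the equation of conics, $9u_2^2u_5-45u_2u_3u_4+40u_3^3=0$. Its symmetry algebra is $\mathfrak{sl}_3$, so it is non-trivial and all its ranks are at most 1. The independence statements above then show that it has $h_2\equiv cq\ne0$ with $\lambda(c)=0$, and that all its $c_a$ vanish. Hence the constants are the structure constants of $\mathfrak{sl}_3$.

By the dimensions in the table, $\nabla_x$ and $\nabla_1$ span the sum of the simple root spaces, and $\nabla_4$ spans the lowest root space. Their two brackets with $\nabla_4$ are thus linearly independent. The identities $d^2=0$ for the forms dual to $\nabla_Y$ and $\nabla_3$ give $\kappa\wedge\omega^x=\kappa\wedge\omega^1=0$, so $\kappa=0$. Our ODE then has an 8-dimensional symmetry algebra, which contradicts $\varrho_3=2$.

\subsection{Case III}

Suppose $\varrho_4<3$, so that $\varrho_3=1$ and $\varrho_4=2$. The pairs (degree, weight) of $c_2,b_1,b_2$ are pairwise non-proportional, so only one of these invariants is non-zero. It is $b_1$, because $\nabla_Yb_1=b_2$. Proposition \ref{p:rec}(ii) gives
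\[ \nabla_2b_1\equiv\nabla_1b_2=0\pmod{\A_3},\qquad
\nabla_x^2b_1\equiv\nabla_1\nabla_2c_2=0\pmod{\A_4}. \]
So $\nabla_2$ preserves $\A_3$, and hence $\A_4$. Either $\nabla_x$ preserves $\A_3$, or $b_1$ and $\nabla_xb_1$ generate $\A_4$. In both cases $\nabla_x$ preserves $\A_4$. Lemma \ref{l:two} gives $\varrho_5=\varrho_4$, a contradiction. This proves Proposition \ref{p:high}.

\section{The equivalence problem for $n=2$}

\subsection{The structure equations}

For $n=2$, $\E_f$ is the 8-dimensional principal bundle of \cite[Section 4.2]{MV}, and its coframe is Cartan's normal connection, \cite{C24}. After a constant linear change of coframe, the structure equations given there read
\begin{equation}\label{e:cartan}
\begin{aligned}
d\omega^1&=\pi_1\wedge\omega^1+\beta\wedge\theta,&
d\pi_1&=-2\gamma\wedge\omega^1-\beta\wedge\omega^2-\delta\wedge\theta,\\
d\omega^2&=\pi_2\wedge\omega^2+\gamma\wedge\theta,&
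d\pi_2&=\gamma\wedge\omega^1+2\beta\wedge\omega^2-\delta\wedge\theta,\\
d\theta&=(\pi_1+\pi_2)\wedge\theta+\omega^1\wedge\omega^2,\ &
d\beta&=-\pi_2\wedge\beta-\delta\wedge\omega^1+A\,\theta\wedge\omega^2,\\
&&d\gamma&=-\pi_1\wedge\gamma-\delta\wedge\omega^2+B\,\theta\wedge\omega^1,
\end{aligned}
\end{equation}
together with $d\delta=\gamma\wedge\beta-(\pi_1+\pi_2)\wedge\delta+\theta\wedge(A_1\omega^2+B_2\omega^1)$.

Here $A$ and $B$ are the Tresse invariants, attached to $Z_1^4$ and $Z_x^2Z_1^2$. Subscripts $1,2,0$ denote components, or derivatives, along $\omega^1,\omega^2,\theta$. Modulo these three forms,
\[ dA\equiv-A(\pi_1+3\pi_2),\qquad dB\equiv-B(3\pi_1+\pi_2). \]
By \cite[Section 4.3]{MV}, we have $A_{11}=B_{22}$ and, modulo $\omega^1,\omega^2,\theta,\pi_1,\pi_2$,
\begin{equation}\label{e:first}
dA_1\equiv A\gamma,\qquad dA_2\equiv5A\beta,\qquad dB_1\equiv-5B\gamma,\qquad dB_2\equiv-B\beta .
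\end{equation}
Modulo $\beta,\gamma$ as well, $dA_0\equiv-4A\delta$ and $dB_0\equiv-4B\delta$.

By Corollary \ref{c:gen}, $\A_k$ is generated by the derivatives of $A$ and $B$ of order at most $k-4$. Cartan duality exchanges the two foliations $\theta=\omega^1=0$ and $\theta=\omega^2=0$. It exchanges $A$ and $B$ and preserves the ranks.

\begin{proposition}\label{p:two}
A regular second-order ODE with $\varrho_7<\varrho_8$ is equivalent, up to point transformations and duality, either to \eqref{e:erm} with $\varrho_8=8$, or to \eqref{e:pain}.
\end{proposition}

Assume for the rest of this section that $\varrho_7<\varrho_8$. Then $\varrho_4<\dots<\varrho_8\le8$. If $A\equiv B\equiv0$, all ranks vanish. Up to duality, two branches remain.

\subsection{The branch $AB\ne0$}

Normalize $A$ and $B$ to constants and $A_1,A_2,A_0$ to zero. This gives a section of $\E_f$ on which $\pi_1=3\mu$ and $\pi_2=-\mu$, where $8\mu_i=B_i/B$. Since $\varrho_5\le5$, the components $\mu_i$ are constant. The equations for $d\pi_1$ and $d\pi_2$ give
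\begin{gather*}
\gamma_2=5\beta_1,\qquad 4\delta_1=-\gamma_0,\qquad 4\delta_2=-5\beta_0,\\
d\mu=3\beta_1\,\omega^1\wedge\omega^2-\tfrac34\,\theta\wedge(\gamma_0\omega^1+\beta_0\omega^2).
\end{gather*}
Compare this with $d\mu=\mu_1d\omega^1+\mu_2d\omega^2+\mu_0d\theta$. We find that $\beta_1$ is constant, and that $\beta_0$ and $\gamma_0$ are affine functions of $s=\beta_2$ and $t=\gamma_1$. By \eqref{e:first}, the identity $A_{11}=B_{22}$ says that $At+Bs$ is constant. So $t$ is a non-constant affine function of the variable $s$.

The $\omega^1\wedge\omega^2$ components of the equations for $d\beta$ and $d\gamma$ express $s_1$ and $t_2$, and hence $s_2$, as functions of $s$. The same component of $d^2s=0$ does this for $s_0$. Finally, the $\theta\wedge\omega^1$ component of the equation for $d\beta$ expresses $\delta_0$ as a function of $s$. All invariants on the section are therefore functions of $s$, and all ranks are at most 6. Since $\varrho_5=5$ and the ranks increase strictly up to $\varrho_8$, this is a contradiction.

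\subsection{The branch $A\equiv0$, $B\ne0$}

Normalize $B=1$ and $B_1=B_2=B_0=0$. On the resulting 4-manifold, $\pi_1=\mu$ and $\pi_2=-3\mu$. The identity $B_{22}=0$ and Cartan's lemma, applied to $d(3\pi_1+\pi_2)=0$, give
\[ \beta=5H\omega^1+4G\theta,\qquad \gamma=K\omega^1+H\omega^2+4L\theta,\qquad \delta=5L\omega^1+G\omega^2+M\theta, \]
and $d\mu=-3(H\omega^1\wedge\omega^2+L\,\theta\wedge\omega^1+G\,\theta\wedge\omega^2)$.

Write $d\phi=w\phi\,\mu+\phi_1\omega^1+\phi_2\omega^2+\phi_0\theta$. The constant $w$ equals $5,2,-2,1,4$ for $G,H,K,L,M$. The equations for $d\beta$, $d\gamma$, $d\delta$ become
\begin{equation}\label{e:syz}
\begin{aligned}
G_2&=0,& 5H_2&=3G,& 5H_0&=25H^2+4G_1-M,\\
K_2&=H_1+9L,& 5L_2&=5H^2+G_1+M,\quad& K_0&=1+6HK+4L_1,\\
M_2&=G_0+3GH,\quad&&& 5L_0&=M_1+45HL-3GK .
\end{aligned}
\end{equation}
With $\phi_{ij}=(\phi_i)_j$, the identity $d^2\phi=0$ gives
\begin{equation}\label{e:comm}
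\phi_{12}=\phi_{21}+\phi_0-3wH\phi,\qquad \phi_{10}=\phi_{01}+5H\phi_1+K\phi_2+3wL\phi .
\end{equation}

Let $\B$ be the algebra of functions of $G,H,K,L,M$. Its rank is $\varrho_6-4\le2$. Since $\varrho_6<\varrho_7$, it is not closed under differentiation.

\emph{Step 1: $G\equiv0$.} Otherwise $G_2=0\ne H_2$, so $G$ and $H$ generate $\B$, and differentiation along $\omega^2$ preserves $\B$. Then \eqref{e:syz} puts $G_1,H_1,G_0,H_0$ in $\B$, so $\B$ is closed. Hence $G\equiv0$ and $H_2=M_2=0$.

\emph{Step 2: $L_2\equiv0$.} Suppose $L_2\ne0$. Then $H\ne0$, since $H\equiv0$ would give $M=0$ and $L_2=0$. So $H$ and $L$ generate $\B$, and differentiation along $\omega^2$ preserves $\B$. Also $M$ is a function of $H$, because $M_2=0$. Now \eqref{e:syz} puts $H_0,H_1,M_1,L_0,K_0,L_1$ in $\B$, in this order, so $\B$ is closed. Hence $L_2\equiv0$ and $M=-5H^2$.

Put $R=H_1$. From \eqref{e:syz} and \eqref{e:comm},
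\begin{equation}\label{e:RL}
H_0=6H^2,\quad L_0=H(9L-2R),\quad R_0=H(17R+6L),\quad K_2=R+9L .
\end{equation}

\emph{Step 3: $L\equiv R\equiv0$.} First let $H\ne0$. If $K_2\ne0$, then $H$ and $K$ generate $\B$. So $L$ is a function of $H$, necessarily a multiple of $|H|^{1/2}$. Then $L_0=3HL$, which gives $R=3L$. The formula for $R_0$ becomes $9HL=57HL$, so $L=R=0$, contrary to $K_2\ne0$. Hence $R=-9L$. The formula for $R_0$ now becomes $-243HL=-147HL$, so $L=R=0$.

Next let $H\equiv0$, and suppose $L\ne0$. By \eqref{e:comm},
\[ L_{12}=0,\qquad L_{10}=3L^2,\qquad K_{10}=4L_{11}+3KL . \]
So $L,L_1,K$ are independent. Since $\varrho_7\le7$, they generate all invariants of order 7, including $K_1$. Differentiation along $\omega^2$ and $\theta$ preserves the algebra they generate, which therefore contains $K_{10}$ and $L_{11}$. This algebra is then closed, so $\varrho_8=\varrho_7$, a contradiction.

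\emph{Step 4: integration.} Since $d\omega^1=(\mu-5H\theta)\wedge\omega^1$, there is a section on which $\omega^1=dx$ and $\mu=5H\theta+r\,dx$. The equation for $d\theta$ provides coordinates in which
\[ \theta=du-p\,dx,\qquad \omega^2=dp+2r\theta-f\,dx, \]
and the ODE is $u_2=f$. Let $\widehat D=\partial_x+p\,\partial_u+f\partial_p$. The equation for $d\omega^2$ gives
\[ f_p=-5r,\qquad K=f_u+2\widehat Dr+6r^2 . \]
On this section, $\phi_2=\phi_p$, $\phi_1=\widehat D\phi-wr\phi$ and $\phi_0=\phi_u-2r\phi_p-5wH\phi$.

If $H\equiv0$, then $d\mu=0$ and we may take $r=0$. So $f_p=0$ and $f_{uu}=K_0=1$. A shift and a scaling of $u$ give $u_2=6u^2+g(x)$. If $g\equiv0$ there are two symmetries, whereas $\varrho_8\ge\varrho_5+3=7$. So the equation is \eqref{e:pain}.

If $H\ne0$, then $H_p=0$ and $H_u=16H^2$. After a shift of $u$ we have $H=-1/(16u)$, and $R=0$ gives $r=-p/(2u)$. Thus
\[ f=\frac{5p^2}{4u}+F(x,u),\qquad K=F_u-\frac Fu,\qquad K_u=1+\frac K{4u}. \]
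The solution is $K=\frac43u+g_1(x)|u|^{1/4}$ and $F/u=\frac43u+4g_1|u|^{1/4}+g_2(x)$. For $y=|u|^{-1/4}$ the ODE reads
\[ y''=\mp\tfrac13y^{-3}-g_1-\tfrac14g_2y . \]
A transformation $(x,y)\mapsto(X(x),\sqrt{X'}\,y)$ removes the linear term and preserves the term in $y^{-3}$. After scaling we obtain $y''=\pm y^{-3}+g(x)$.

If $g_1\equiv0$, there are three symmetries \eqref{e:sym}, which is impossible. So $HK$ is not constant, $\varrho_6=6$ and $\varrho_8=8$. There is then no symmetry at all, and the inequalities in \eqref{e:erm} hold. This proves Proposition \ref{p:two}, and with it the upper bounds in Theorems \ref{t:main} and \ref{t:generic}.

\section{The maximal IC order class}

It remains to prove the lower bounds.

\subsection{The forced Ermakov equations}

Let $\nu=-(n+1)/(n-1)$. Put $l=n+5$ if $n\ge3$, and $l=8$ if $n=2$.

\begin{lemma}\label{l:jets}
If $\tilde g-g=O(x^3)$, then the $l$-jets of $\pm u^\nu+g$ and $\pm u^\nu+\tilde g$ are point equivalent at every point of $N$ with $x=0$ and $u>0$.
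\end{lemma}

\begin{proof}
The two solutions $\phi,\tilde\phi$ through the point differ by $O(x^{n+3})$. Subtracting them from $u$ gives right-hand sides $F=\pm((\phi+u)^\nu-\phi^\nu)$ and $\tilde F$. Both lie in $u\R[[x,u]]$, and their difference lies in $\mathfrak a=x^{n+3}u\R[[x,u]]$.

Let $h\in u\R[[x,u]]$ and $x^au^j\in\mathfrak a$. By \eqref{e:pair} there is a field $v$ of degree $j-1$ and weight $a+n$ with $\Lambda v-x^au^j\in\m^{a+j+2}$. This difference is zero if $n=2$ and $j=1$, so in all cases it lies in $\m^{l+1}$. By \eqref{e:action},
\[ S_hv\in\m^{2n+5}\subset\m^{l+1}\ \text{ if }j\ge2,\qquad S_hv\in x^{a+n}u\R[[x,u]]\ \text{ if }j=1 . \]
Descending induction on $a$ shows that each element of $\mathfrak a$ is congruent modulo $\m^{l+1}$ to some $v\cdot h$, where $\pr v$ vanishes at $o$ and $v$ depends smoothly on $h$.

Apply this to $\tilde F-F$, with $h=F+t(\tilde F-F)$. The flow of the resulting time-dependent field carries the $l$-jet of $F$ to that of $\tilde F$.
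\end{proof}

For a M\"obius map $X(x)$ with $X'>0$, the transformation $U=(X')^{(n-1)/2}u$ satisfies $U_n=(X')^{-(n+1)/2}u_n$. It preserves the family \eqref{e:erm}, and $\chi=|g|^{-2/(n+1)}$ transforms as the vector field $\chi\partial_x$. The function $\Delta=2\chi\chi''-\chi'^2$ is invariant, and $\Delta'=2\chi\chi'''\ne0$.

At any point, a M\"obius map brings $(\chi,\chi',\chi'')$ to $(1,0,\Delta/2)$. By Lemma \ref{l:jets} and Proposition \ref{p:norm}, two equations \eqref{e:erm} therefore have overlapping signatures of order $l$ whenever the signs $\pm$ agree, the signs of $g$ agree, and the ranges of $\Delta$ meet.

We now determine when they are equivalent. A point transformation between non-linear equations of the form $u_n=F(x,u)$ has the classical form
\begin{equation}\label{e:lie}
X=X(x),\qquad U=\kappa|X'|^{(n-1)/2}u+b(x),\qquad\kappa\in\R .
\end{equation}
Indeed, $X_u=0$ follows from the coefficient of $u_2u_{n-1}$ if $n\ge3$. If $n=2$ it follows from the invariance of Liouville's tensor $F_{uu}\,dx\otimes(dx\wedge du)$, \cite{Kr}. The coefficients of $u_1u_{n-1}$ and $u_{n-1}$ then give the form of $U$.

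The coefficient of $u_{n-2}$ produced by \eqref{e:lie} is a non-zero multiple of the Schwarzian derivative of $X$. For two equations \eqref{e:erm}, comparing the remaining terms shows that $X$ is M\"obius, $b=0$ and $\kappa=1$. Hence $|\chi\Delta'|=2\chi^2|\chi'''|$, as a function of $\Delta$, is a point invariant.

Given $\chi$, choose $\tilde\chi$ on a small interval, with the same 2-jet at one point and a different non-zero value of $|\tilde\chi'''|$. Restrict to an open set where the new equation is regular. The two equations have overlapping signatures of order $l$ and are nowhere equivalent. So \eqref{e:erm} is not classified by $l$-jets.

For $n\ge3$ its IC order is thus $n+6$. For $n=2$, formula \eqref{e:lie} shows that it is not equivalent to \eqref{e:pain}, and both have $A\equiv0$. Proposition \ref{p:two} then gives $\varrho_8=8$, so the IC order is 9. This proves Theorem \ref{t:max}.

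\subsection{The equations $u_2=6u^2+g(x)$}

The forms $\omega^1=dx$, $\theta=du-p\,dx$, $\omega^2=dp-(6u^2+g)dx$ and $\gamma=12u\,dx$, with the others zero, satisfy \eqref{e:cartan} with $A=0$ and $B=12$. On this section, the invariants of order $\le7$ are functions of $u,p$, and those of order 8 are functions of $u,p,g$. These functions are the same for all $g$. A scaling multiplies $g$ by any positive number.

So the 8th order signature of \eqref{e:pain} overlaps those of the equations with $g=\pm1$ and with $g=\pm x$, $x>0$, where $\pm$ is the sign of $g$. The first of these has a symmetry. The second is the first Painlev\'e equation, whose ranks reach 8, \cite{MV}. A regular equation cannot be locally equivalent to both, so \eqref{e:pain} is not classified by 8-jets.

In the same way, $u_2=6u^2$ is not classified by 7-jets. It has $\varrho_7=\varrho_8$, so its IC order is 8. This completes the proof of Theorem \ref{t:main}.

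\subsection{A family of IC order 8 with $AB\ne0$}

Let $\epsilon=\sqrt{3/2}$. In coordinates $(t,y,z)$ with $y,z>0$, and for any function $g(t)$, put
\begin{gather*}
\theta=\frac23\Big(\frac{dy}y+(\epsilon z^2-y^2)\,dt\Big),\qquad \sigma=yz\,dt,\\
\vartheta=-\frac1{\epsilon y}\Big(dz-\big(2y^2z-\tfrac\epsilon3z^3+g(t)\big)dt\Big).
\end{gather*}
With $I=y/z$, differentiation gives
\begin{gather*}
d\theta=2I\,\sigma\wedge\theta+2\,\sigma\wedge\vartheta,\qquad
d\sigma=\tfrac32\,\theta\wedge\sigma+\epsilon I\,\sigma\wedge\vartheta,\\
d\vartheta=I\,\sigma\wedge\vartheta-\tfrac32\,\theta\wedge\vartheta+4\epsilon\,\theta\wedge\sigma .
\end{gather*}
Set $\omega^1=\vartheta+\sigma$ and $\omega^2=\vartheta-\sigma$. The line fields $\theta=\omega^1=0$ and $\theta=\omega^2=0$ span a contact distribution, so they define a second-order ODE up to point equivalence.

The form $\mu=2I\sigma+3\theta$ satisfies $d\mu=6\,\sigma\wedge\vartheta$. Substitution shows that
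\begin{gather*}
\pi_1=\tfrac{1+\epsilon}2\mu,\qquad \pi_2=\tfrac{1-\epsilon}2\mu,\qquad \delta=-\tfrac{45}8\theta,\\
\beta=(3+\tfrac32\epsilon)\vartheta-\tfrac52\epsilon\sigma,\qquad
\gamma=(3-\tfrac32\epsilon)\vartheta-\tfrac52\epsilon\sigma
\end{gather*}
satisfy \eqref{e:cartan} and the equation for $d\delta$, with
\[ A=-\tfrac92(2+\epsilon),\qquad B=-\tfrac92(2-\epsilon),\qquad A_i=(2-\epsilon)A\mu_i,\qquad B_i=(2+\epsilon)B\mu_i . \]
By the uniqueness of the normal connection, these forms come from a section of $\E_f$. By \eqref{e:first} and the formulas for $dA_0,dB_0$, this section is determined by the values of $A,B$ and the three conditions $(2+\epsilon)A_i/A=(2-\epsilon)B_i/B$, up to a simultaneous change of sign of $\omega^1$ and $\omega^2$. The coframe $\vartheta,\sigma,\theta$ is therefore invariant up to that sign.

Put $J=g/z^3$ and $V=g'/(yz^4)$. Then
\begin{align*}
dI&=\tfrac32I\,\theta+\epsilon I^2\vartheta-\big(I^2+\tfrac23\epsilon+J\big)\sigma,\\
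dJ&=3\epsilon IJ\,\vartheta+\big(V-6IJ-J(3J-\epsilon)/I\big)\sigma .
\end{align*}
So the invariants of orders 5, 6 and 7 are generated by $I$, by $I,J$, and by $I,J,V$, through formulas that do not involve the choice of $g$.

Take $g=t$ with $t>0$, or $g=e^t$. In both cases $W=I^3V^3/J^5=g'^3/g^5$ is a monotone function of $t$ that takes all positive values. So $(I,J,V)$ is a diffeomorphism onto the positive octant. Both equations are thus regular, with $(\varrho_4,\dots,\varrho_8)=(2,6,7,8,8)$, and they have the same 7th order signature.

Let $W_\sigma$ be the derivative of $W$ along $\sigma$. The invariant
\[ \frac{J\,W_\sigma}{V\,W}=3\,\frac{gg''}{g'^2}-5 \]
equals $-5$ for the first equation and $-2$ for the second. The two are inequivalent, so each has IC order 8. This proves Theorem \ref{t:generic}.

\appendix
\section{Proofs of Lemma \ref{l:ideal} and Propositions \ref{p:norm} and \ref{p:rec}}\label{s:app}

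\begin{proof}[Proof of Lemma \ref{l:ideal}]
We have $j\,x^{i+1}u^{j-1}u_1=D(x^{i+1}u^j)-(i+1)x^iu^j$. The part of $\img\Lambda$ of degree $j-1$ and weight $i$ is therefore spanned by $D^{n+1}(u^j)$ if $i=-1$. If $i\ge0$ it is spanned by
\begin{equation}\label{e:pair}
D^n(x^iu^j)=\sum_m\binom nm\phi_mD^m(u^j),\qquad
\frac{D^{n+1}(x^{i+1}u^j)}{i+1}=\sum_m\binom{n+1}m\phi_mD^m(u^j).
\end{equation}
Here $\phi_m=\partial_x^{n+1-m}x^{i+1}/(i+1)$ and $\max(0,n-i)\le m\le n+1$. The order of the $m$th term increases with $m$, and the ratios $\binom nm/\binom{n+1}m$ are distinct. The possible leading terms are thus the first two. Hence $\bigoplus T_k$ is spanned by the $x^aD^m(u^j)$ with $m\le n+1$ and $\min(a,m)\le1$.

A monomial of order $a+j$ in the $Z$'s takes $x^aD^m(u^j)$ to $a!\,j!\,m!$ if it has type $(a,j,m)$, and to zero otherwise. This gives the stated spanning set of $\I$, which visibly spans an ideal.

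Using the quadrics $Z_iZ_j-Z_{i-1}Z_{j+1}$ to move indices apart, each monomial can be brought to one with at most one index strictly between $0$ and $n-1$. The result depends only on the type. If $m\ge n+2$, it is divisible by a quadratic monomial in $\I_2$ when $n\ge4$, and by $Z_1Z_2^2$ or $Z_2^3$ when $n=3$. If $a,m\ge2$ and $n\ge3$, it is divisible by some $Z_x^2Z_i$ with $i\ge2$. The case $n=2$ is immediate.
\end{proof}

We record an estimate. Let $v$ have degree $j-1$ and weight $i$, with $\Lambda v\ne0$. By \eqref{e:pair}, the leading term of $\Lambda v$ has order at most $j+1+\max(0,i-n)$, and order $j$ if $i=-1$. The components of $\pr v$ have order at least $j+\max(0,i-n)$, and at least $j-1$ if $i=-1$. Consequently, for $v\in\W'$ and $k\ge1$,
\begin{equation}\label{e:est}
\Lambda v\in\m^k\quad\Longrightarrow\quad \pr v\equiv0\bmod\m^{k-1}\quad\text{and}\quad S_{h_l}v\in\m^{k+l-2}.
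\end{equation}
By the choice of $C$ we have $\cO=\img\Lambda\oplus C$, and the projection $\Pi$ onto $\img\Lambda$ preserves each $\m^k$. Write $\Lambda^{-1}\colon\img\Lambda\to\W'$ for the inverse of $\Lambda$.

\begin{proof}[Proof of Proposition \ref{p:norm}]
Translate $x$ and subtract from $u$ the $n$th Taylor polynomial of the solution through $z$. Then $z=o$ and the right-hand side $h$ lies in $\m$.

Call $\wt+(n+\frac12)\deg$ the \emph{height}. All monomials in $\m$ have positive height. A formal transformation that fixes $o$ and keeps $h\in\m$ is uniquely a scaling followed by a product of flows $\exp v_r$, $r=\frac12,1,\frac32,\dots$, where $v_r$ has height $r$. The flow $\exp v_r$ adds $\Lambda v_r$ to the terms of $h$ of height $r$ and leaves lower terms unchanged. The condition $h\in C$ thus determines the $\W'$-components of the $v_r$ in turn, as smooth functions of the earlier data. The scaling and the $\g$-components remain free. This gives the bundle structure and the dimension.

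Suppose that some transformation brings $f$ to $h\in C+\m^{k+1}$, where $k\ge1$. Normalize $h$ as above, with trivial scaling and zero $\g$-components. At each step $\Lambda v_r\in\m^{k+1}$, so $v_r\cdot h\in\m^{k+1}$ by \eqref{e:est}, and the $k$-jet of $h$ does not change. This identifies the values of $\tau_k$.

The infinitesimal form of these two arguments shows that the map $v\mapsto v\cdot h\bmod\m^{k+1}$ on $\W$ has rank $\varrho_k+\sum_{i\le k}\dim T_i$. This rank does not depend on the coordinates, so $\varrho_k$ depends only on $z$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:rec}]
A tangent vector to $\E_f$ determines a field $v=\dot\psi\circ\psi^{-1}\in\W$ with $\dot h=v\cdot h\in C$, and is determined by it. Write $v=-(w+w')$ with $w\in\g$ and $w'\in\W'$. The operator $S_h\Lambda^{-1}\Pi$ raises the height. So the condition $\Pi(v\cdot h)=0$ has the unique solution $w'=-\Lambda^{-1}\Pi\Sigma$, and
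\begin{equation}\label{e:rec}
\dot h=-(1-\Pi)\Sigma,\qquad\text{where}\quad \Sigma=\sum_{r\ge0}(-S_h\Lambda^{-1}\Pi)^rS_hw .
\end{equation}
By dimension, each $w\in\g$ comes from exactly one tangent vector, which we call $\nabla_w$. Formula \eqref{e:rec} gives $\nabla_wh$. The claims about homogeneity and scalings follow from \eqref{e:action}. The claim about the dual coframe holds because $\pr w'$ vanishes at $o$.

By \eqref{e:est}, a term of $\Sigma$ built from $h_{l_0},\dots,h_{l_r}$ has order at least $1+\sum(l_i-2)$. The bound is one higher if $\pr w$ vanishes at $o$. This proves (i).

It also shows how $h_{k+1}$ enters the part of order $k$. It appears through the derivative of $h_{k+1}$ along $\pr w(o)$, and through terms whose other factors are all $h_2$. For $w=\partial_x$ and $w=x^i\partial_u$, the vector $\pr w(o)$ is $Z_x$ and $Z_i$. This proves (ii) for one derivative, and the general case follows by induction.

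By the Maurer--Cartan equation, the bracket $[\nabla_w,\nabla_{\tilde w}]$ corresponds to the $\g$-component of $[\tilde w+\tilde w',w+w']$. For $n\ge3$ this component depends only on the 2-jets at $o$ of the two prolonged fields. By \eqref{e:est}, these depend only on $\Sigma$ modulo $\m^4$, and hence only on $h_2,h_3,h_4$. This proves (iii).

Finally, the linear part of $\pr Y$ at $o$ is $\sum i(n-i)u_{i-1}\partial_{u_i}$, whose transpose is $Y_0$. All other terms of $\nabla_Yh_2$ have degree at least 2, and so vanish. All other terms of $\nabla_Yh_3$ contain a factor $h_2$. This proves (iv).
\end{proof}

\begin{thebibliography}{99}

\bibitem{C24} Cartan, \'E., Sur les vari\'et\'es \`a connexion projective, {\it Bull. Soc. Math. France} {\bf 52} (1924), 205--241.

\bibitem{C41} Cartan, \'E., La geometr\'ia de las ecuaciones diferenciales de tercer orden, {\it Rev. Mat. Hispano-Amer.} (1941).

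\bibitem{CM} Chern, S.S., and Moser, J.K., Real hypersurfaces in complex manifolds, {\it Acta Math.} {\bf 133} (1974), 219--271.

\bibitem{SF} da Silva, P.L., and Freire, I.L., Symmetry analysis of a class of autonomous even-order ordinary differential equations, arXiv:1311.0313.

\bibitem{DKM} Doubrov, B., Komrakov, B., and Morimoto, T., Equivalence of holonomic differential equations, {\it Lobachevskii J. Math.} {\bf 3} (1999), 39--71.

\bibitem{Ka} Kartak, V.V., Point classification of the second order ODE's by Ruslan Sharipov and its application to Painlev\'e equations, arXiv:1204.0174.

\bibitem{KZ} Kossovskiy, I., and Zaitsev, D., Normal form for second order differential equations, arXiv:1611.08532.

\bibitem{Kr} Kruglikov, B., Point classification of 2nd order ODEs: Tresse classification revisited and beyond, {\it Abel Symposia} {\bf 5} (2009), 199--221.

\bibitem{MV} Milson, R., and Valiquette, F., Point equivalence of second-order ODEs: maximal invariant classification order, {\it J. Symbolic Comput.} {\bf 67} (2015), 16--41; arXiv:1208.1014.

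\bibitem{Mo} Morozov, O.I., The point equivalence problem for ordinary differential equations of the second order, arXiv:1801.09248.

\bibitem{O} Olver, P.J., {\it Equivalence, Invariants, and Symmetry}, Cambridge University Press, 1995.

\bibitem{OP} Olver, P.J., and Pohjanpelto, J., Moving frames for Lie pseudo-groups, {\it Canad. J. Math.} {\bf 60} (2008), 1336--1386.

\bibitem{S} Sharipov, R.A., Effective procedure of point-classification for the equation $y''=P+3Qy'+3Ry'^2+Sy'^3$, arXiv:math/9802027.

\bibitem{T} Tresse, A., {\it D\'etermination des invariants ponctuels de l'\'equation diff\'erentielle ordinaire du second ordre $y''=\omega(x,y,y')$}, Hirzel, Leipzig, 1896.

\end{thebibliography}

\end{document}
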